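# Reflected trees are the only obstruction to tree decompositions along spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák asked whether every connected graph has a tree decomposition whose tree is a subgraph of the graph and whose width is bounded in terms of its treewidth. This is false in general, but true for outerplanar graphs and for graphs of bounded pathwidth. We settle the question for every minor-closed class: the answer is positive if and only if the class excludes $T\,\square\,K_2$ for some tree $T$. For graphs excluding $T\,\square\,K_2$ as a minor we obtain width $O(|V(T)|\cdot \mathrm{tw}^2)$. For graphs of pathwidth $k$ we improve the known bound $2^{O(k^2)}$ to $O(k\log k)$, which is optimal up to the logarithmic factor. This answers a question of Blanco et al. and of Bourneuf et al.

## 1. Introduction

A tree decomposition $(T,(W_x)_{x\in V(T)})$ of a connected graph $G$ is *spanning* if $T$ is a spanning tree of $G$ and $x\in W_x$ for every vertex $x$. Let $\mathrm{sw}(G)$ be the least width of a spanning tree decomposition. We write $\mathrm{tw}$ and $\mathrm{pw}$ for treewidth and pathwidth.

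Let $T_h$ be the complete binary tree with $2^h$ leaves. The *reflected tree* $R_h$ is obtained from two copies of $T_h$ by identifying corresponding leaves. It has treewidth at most $2$ and pathwidth at most $2h$.

### Previous results

Dvořák [8] asked whether every connected graph $G$ has a tree decomposition of width polynomial in $\mathrm{tw}(G)$ whose tree is a subgraph of $G$.

- Hickingbotham [9] proved this for outerplanar graphs. He also showed that $\mathrm{sw}$ is not bounded by any function of treewidth.
- Blanco, Cook, Hatzel, Hilaire, Illingworth and McCarty [1] proved that $\mathrm{sw}(R_h)\ge h-1$. By attaching trees to $R_h$, they answered Dvořák's question negatively, even when the decomposition tree need only be a minor of $G$. They asked whether a polynomial bound, or any bound, holds in terms of pathwidth.
- Bourneuf, Joret, Micek, Milanič and Pilipczuk [4] proved $\mathrm{sw}(G)\le 2^{O(\mathrm{pw}(G)^2)}$ using Simon's factorization theorem, and asked again for a polynomial bound. To our knowledge theirs is the best previous bound.

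See also [6] for other recent work on this topic.

### New results

Our main theorem shows that every counterexample to Dvořák's question contains a large reflected tree.

**Theorem 1.** There is a constant $C$ such that every connected graph $G$ with no $R_h$ minor satisfies
$$\mathrm{sw}(G)\le C\,h\,(\mathrm{tw}(G)+1)^2 .$$

This gives a complete classification of minor-closed classes. Here $\square$ denotes the Cartesian product.

**Theorem 2.** For a minor-closed class $\mathcal C$, the following are equivalent.

1. There is a function $f$ such that every connected $G\in\mathcal C$ has a tree decomposition of width at most $f(\mathrm{tw}(G))$ whose tree is a minor of $G$.
2. $\mathrm{sw}$ is bounded on the connected graphs in $\mathcal C$.
3. $R_h\notin\mathcal C$ for some $h$.
4. $T\,\square\,K_2\notin\mathcal C$ for some tree $T$.

Moreover, connected graphs with no $T\,\square\,K_2$ minor have $\mathrm{sw}$ bounded by a polynomial in $|V(T)|$.

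Both earlier positive results are special cases. Outerplanar graphs exclude $K_{2,3}$, which is a minor of $R_2$, and classes of bounded pathwidth exclude a tree. For pathwidth we prove a nearly optimal bound.

**Theorem 3.** Every connected graph $G$ of treewidth less than $w$ satisfies
$$\mathrm{sw}(G)\le 96\,\mathrm{pw}(G)+O(w\log 2w).$$
In particular, connected graphs of pathwidth $k\ge2$ have $\mathrm{sw}=O(k\log k)$.

The graphs $R_h$ show that the linear dependence on $h$ in Theorem 1, and on $\mathrm{pw}(G)$ in Theorem 3, is necessary already for treewidth $2$. We do not know whether the dependence on treewidth can be made linear in either theorem.

### Outline

A *comb* is a partition of the graph into connected parts arranged along a path. Section 3 shows that it suffices to find a good comb between any two vertices. Section 4 turns small separators into connected parts and proves Theorem 3. Section 5 finds combs when $R_h$ is excluded. There we delete pieces that can only be crossed through a large reflected tree, handle what remains by induction, and put the pieces back using Section 4. Simon's theorem is not used.

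## 2. Preliminaries

Graphs are finite and simple. A vertex set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $\partial X=N(V(G)\setminus X)$ be the set of vertices in $X$ with a neighbour outside $X$. We use the standard submodular inequality
$$|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|.$$

We need three known facts. In the first two, $\mathrm{tw}(G)<w$.

**(F1)** (Robertson and Seymour [10].) For every $q\ge1$, every family of connected sets in $G$ has $q$ disjoint members, or some set of at most $(q-1)w$ vertices meets all its members. Consequently, for every $X\subseteq V(G)$ one can delete at most $(q-1)w$ vertices so that each remaining component contains at most $|X|/q$ vertices of $X$.

**(F2)** If $G$ is connected, there is a family $\mathcal E$ of connected sets with $V(G)\in\mathcal E$ and the following property. Each $C\in\mathcal E$ has $|N(C)|<w$ and contains a vertex $v$ such that all components of $G[C]-v$ belong to $\mathcal E$.

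This is the usual elimination tree. Root a tree decomposition and, starting from $C=V(G)$, always choose $v\in C$ whose topmost bag is closest to the root. That bag contains $N(C)\cup\{v\}$.

**(F3)** (Dereniowski [7].) Every connected graph $G$ has a path decomposition $(X_1,\dots,X_r)$ of width at most $2\,\mathrm{pw}(G)+1$ such that every $X_1\cup\dots\cup X_i$ is connected.

### Layouts, frames and combs

A *layout* of $G$ consists of:

- a tree $S$;
- a partition $(V_x)_{x\in V(S)}$ of $V(G)$ into connected *parts*, such that $G$ has an edge between $V_x$ and $V_y$ whenever $xy\in E(S)$;
- for each *cross edge*, meaning an edge between different parts, a choice of one end as its *owner*.

A cross edge between $V_y$ and $V_z$ *passes* every node of the $y$–$z$ path in $S$, including $y$ and $z$. The *load* of a node $x$ is the number of vertices that own an edge passing $x$. The load of the layout is the maximum load of a node.

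A layout is a *frame* if $S$ is a subgraph of $G$ and $x\in V_x$ for every node $x$. A frame with one node is *trivial*. An *$s$–$t$ comb* is a frame whose tree is an $s$–$t$ path; for $s=t$ it is trivial. For connected $G$, let $\gamma(G)$ be the least $c$ such that $G$ has an $s$–$t$ comb of load at most $c$ for all $s,t\in V(G)$.

Part (a) of the next lemma is the familiar construction of bags from fundamental cycles; compare [2].

**Lemma 4.**

(a) If $G$ has a frame of load $\lambda$ whose tree is spanning, then $\mathrm{sw}(G)\le\lambda$.

(b) *Substitution.* Take a layout of $G$, and for each edge $xy$ of its tree choose an edge of $G$ between $V_x$ and $V_y$. Suppose each $G[V_x]$ has a frame whose tree $S_x$ contains all ends of chosen edges that lie in $V_x$. Then the trees $S_x$ and the chosen edges form the tree of a frame of $G$. The load of a node of $S_x$ is at most its load in the frame of $G[V_x]$ plus the load of $x$ in the layout.

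(c) *Extension.* Let $H$ be a connected set in a connected graph $G$. Every frame of $G[H]$ extends to a frame of $G$ with the same tree, with the load increasing by at most $|N(H)|$. There is no increase if each component of $G-H$ has exactly one neighbour in $H$.

*Proof.* (a) All parts are singletons. Let $W_x$ consist of $x$ and the owners of the edges passing $x$. The nodes whose bags contain a vertex $u$ form a union of paths starting at $u$, so they form a subtree. If $u$ owns the edge $uv$, then $u,v\in W_v$.

(b) Use the parts of the smaller frames and keep all owners. An edge passing a node of $S_x$ either lies in $G[V_x]$, or is a cross edge of the layout that passes $x$.

(c) Add each component of $G-H$ to a part containing one of its neighbours. Each new cross edge has an end in $N(H)$, which we make its owner. Under the last hypothesis there are no new cross edges. ∎

## 3. From combs to spanning decompositions

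Throughout this section, $G$ is connected, $\mathrm{tw}(G)<w$, and $\gamma(G[H])\le c$ for every connected set $H$. These assumptions are inherited by connected induced subgraphs.

**Lemma 5.** Let $Z$ be a set of $d$ vertices. Then $G$ has a layout of load at most $w$ whose tree is a star, possibly without leaves, such that the central part is a single vertex and every other part contains at most $2d/3$ vertices of $Z$.

*Proof.* Call $|X\cap Z|$ the *weight* of a set $X$. Choose a minimal $C\in\mathcal E$ such that every component of $G-C$ has weight at most $d/3$; the set $V(G)$ has this property. Let $v\in C$ be as in (F2). Call the components of $G[C]-v$ *inner*, and those of $G-C$ *outer*. Every inner component is adjacent to $v$, and every outer component is adjacent to $v$ or to an inner component.

Take $\{v\}$ as the central part and give each inner component its own part. Each outer component either joins the part of an adjacent inner component or, if it is adjacent to $v$, may form a part by itself. Any such choice gives a star layout. All cross edges meet $N(C)\cup\{v\}$, so we can choose owners to make the load at most $w$.

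Suppose some noncentral part has weight greater than $2d/3$. It contains an inner component $K$. By the minimality of $C$, some component $F$ of $G-K$ has weight greater than $d/3$.

One at a time, move out of this part the outer components that have a neighbour in $C\setminus K$, reassigning them as above. If all of them were moved, the part would consist of $K$ and some components of $G-K$ of weight at most $d/3$. It would then be disjoint from $F$ and have weight less than $2d/3$.

So we may stop as soon as its weight is at most $2d/3$. Each move removes weight at most $d/3$, so its weight still exceeds $d/3$. Hence every other part has weight less than $2d/3$. ∎

**Lemma 6.** For every set $Z$ of $d\ge1$ vertices, $G$ has a frame whose tree contains $Z$ and whose load is at most $2c+w\lceil\log_{3/2}d\rceil$.

*Proof.* We show by induction on $j\ge0$ that load $2c+jw$ suffices whenever $d<3+(3/2)^j$.

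For $j=0$, write $Z=\{z_1,z_2,z_3\}$, allowing repetitions. Take a $z_1$–$z_2$ comb, and let $V_x$ be the part containing $z_3$. Substitute an $x$–$z_3$ comb of $G[V_x]$ into this part, and trivial frames into the others. The load is at most $2c$.

For $j\ge1$, take the layout of Lemma 5 and choose an edge from the centre to each other part. In each noncentral part, the vertices of $Z$ together with the end of the chosen edge number at most $2d/3+1<3+(3/2)^{j-1}$. Apply induction to these vertices in each part, and substitute. ∎

**Proposition 7.** $\mathrm{sw}(G)\le 6c+O(w\log 2w)$.

*Proof.* Put $\lambda=2c+w\lceil\log_{3/2}(w+1)\rceil$ and $M=2(\lambda+w+1)$. Consider frames of $G$ in which:

- every node has load at most $M+\lambda+1$;
- every node whose part is not a singleton has degree at most one in the tree, and load at most $M$.

A trivial frame qualifies. Choose such a frame with as many nodes as possible. By Lemma 4(a), it suffices to show that all its parts are singletons.

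Suppose the part $H$ of a node $r$ is not a singleton. Let $O$ be the set of owners of the edges leaving $H$, so $|O|\le M$. By (F1), there is a set $Z$ of at most $w$ vertices such that each component of $G-Z$ contains at most $M/2$ vertices of $O$.

By Lemma 6, $G[H]$ has a frame of load at most $\lambda$ whose tree $S'$ contains $(Z\cap H)\cup\{r\}$. Substitute it at $r$, with trivial frames elsewhere. The nodes of $S'$ now have load at most $M+\lambda$, and the other nodes are unaffected.

For each node $x$ of $S'$ and each component $K$ of $G[V_x]-x$, make $K$ a new part. Its node is a neighbour of $x$ in $K$, attached to $x$ as a leaf. Let $x$ own all edges between $x$ and $K$. Now the part of $x$ is $\{x\}$, and its load is at most $M+\lambda+1$.

The edges passing the new leaf are exactly the edges leaving $K$. They are of three kinds.

- Edges to $x$ have one owner.
- Edges to $H\setminus V_x$ have at most $\lambda$ owners.
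- Edges to $V(G)\setminus H$ have at most $M/2+w$ owners. Indeed, $K$ avoids $Z$ and so lies in a component $F$ of $G-Z$. These owners belong to $O\cap(F\cup Z)$.

The total is at most $M$. The new frame therefore qualifies and has more nodes, a contradiction. ∎

## 4. Turning separators into connected parts

For a sequence of sets $U_1,\dots,U_m$, write $U_{\le i}=U_1\cup\dots\cup U_i$ and $U_{>i}=U_{i+1}\cup\dots\cup U_m$.

**Lemma 8.** Let $U_1,\dots,U_m$ be disjoint nonempty vertex sets whose union meets every component of a graph $G$. Suppose that for every $i<m$ there is a set $C_i$ with
$$U_{\le i}\subseteq C_i\subseteq V(G)\setminus U_{>i}\qquad\text{and}\qquad|\partial C_i|\le c.$$
Then $V(G)$ has a partition $V_1,\dots,V_m$ such that, for every $i$, we have $U_i\subseteq V_i$, every component of $G[V_i]$ meets $U_i$, and $|\partial V_{\le i}|\le4c$.

*Proof.* We sweep through $G$, charging twice as much for a new boundary vertex as for an old one.

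**The sweep.** Put $C_m=V(G)$ and $D_0=\emptyset$. In round $i$, let $E_i=D_{i-1}\cup U_i$. A *candidate* is a set $D$ with $E_i\subseteq D\subseteq V(G)\setminus U_{>i}$, and its *cost* is
$$2|\partial D|-|\partial D\cap E_i|.$$
Let $D_i$ be a candidate of minimum cost and, subject to that, inclusion-minimal. In the last round $V(G)$ is the only candidate of cost zero, so $D_m=V(G)$.

We claim that
$$|\partial D_i|\le|\partial D|\quad\text{whenever }U_{\le i}\subseteq D\subseteq D_i. \tag{1}$$
This is trivial for $i=0$. Assume it for $i-1$. Applying it to $D\cap D_{i-1}$ and using submodularity gives
$$|\partial(D\cup D_{i-1})|\le|\partial D|\quad\text{whenever }D\supseteq U_{\le i-1}. \tag{2}$$
Now let $U_{\le i}\subseteq D\subseteq D_i$. The set $D'=D\cup D_{i-1}$ is a candidate contained in $D_i$, so $\partial D'\cap E_i\supseteq\partial D_i\cap E_i$. Its cost is at least that of $D_i$, and hence $|\partial D'|\ge|\partial D_i|$. Together with (2), this proves (1).

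By (2), the candidate $C_i\cup D_{i-1}$ has cost at most $2c$. Therefore
$$|\partial D_i|\le2c. \tag{3}$$

**The partition.** We label the vertices round by round. In round $i$, first give label $i$ to all of $U_i$. Every component $K$ of $G[D_i\setminus E_i]$ has a neighbour in $E_i$, since otherwise $D_i\setminus K$ would be a smaller candidate of no greater cost. Give all of $K$ the *largest* label among its neighbours in $E_i$.

Let $V_j$ be the set of vertices with label $j$. By induction on the rounds, every vertex of $V_j$ is joined to $U_j$ by a path in $G[V_j]$, and all labels in $D_i$ are at most $i$.

**The boundary.** Fix $j$, and call a vertex *low* if its label is at most $j$. For $i\ge j$, let $Y_i$ be the set of low vertices in $\partial D_i$. We first show that
$$\partial V_{\le j}\subseteq Y_j\cup Y_{j+1}\cup\dots\cup Y_m. \tag{4}$$
Let $u$ be low, with a neighbour $v$ that is not low. Then $v$ was labelled in some round $i>j$. Suppose $u$ was labelled in a round $l\ge i$. Since $u$ is low, $u\notin U_l$, so $u$ lies in a component $K$ of $G[D_l\setminus E_l]$. Then $v\in K\cup E_l$, so the label of $u$ is at least that of $v$, a contradiction. Thus $u\in D_{i-1}$, and hence $u\in Y_{i-1}$. This proves (4).

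For $i>j$, let $Q$ be the set of low vertices in $D_i\setminus D_{i-1}$. It is a union of components of $G[D_i\setminus E_i]$. Compare $D_i$ with the candidate $D_i\setminus Q$.

The vertices removed from the boundary are those of $Y_i\cap Q=Y_i\setminus Y_{i-1}$, and each had cost two. A vertex added to the boundary is a neighbour of $Q$ in $E_i$, so it has cost one. By the labelling rule it is low. Hence it lies in $D_{i-1}$, and therefore in $Y_{i-1}\setminus Y_i$. Since $D_i$ has minimum cost,
$$2|Y_i\setminus Y_{i-1}|\le|Y_{i-1}\setminus Y_i|.$$
Equivalently, $|Y_i\setminus Y_{i-1}|\le|Y_{i-1}|-|Y_i|$. Summing over $i>j$ and using (3) and (4), we get $|\partial V_{\le j}|\le2|Y_j|\le4c$. ∎

When applying Lemma 8, we arrange the parts along a path and let each cross edge be owned by its end with the smaller label. The owners of the edges passing the $i$th node then lie in $\partial V_{\le i-1}\cup\partial V_{\le i}$, so there are at most $8c$ of them.

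**Lemma 9.** Every connected graph $G$ satisfies $\gamma(G)\le16\,\mathrm{pw}(G)+32$.

*Proof.* Let $k=\mathrm{pw}(G)$ and $s,t\in V(G)$. Glue two copies of $G$ at $s$. The resulting graph has pathwidth at most $k+1$, so (F3) gives it a path decomposition $(X_i)$ with bags of size at most $2k+4$.

Order its vertices so that every $X_1\cup\dots\cup X_i$ is an initial segment and every nonempty initial segment is connected. The boundary of each initial segment lies in a single bag.

Restrict this order to a copy of $G$ for which the first vertex does not lie in $G-s$. The restricted order starts with $s$, and every other vertex has an earlier neighbour. Each initial segment has boundary of size at most $2k+4$ in $G$.

Following earlier neighbours from $t$ gives an increasing path $s=p_1,\dots,p_m=t$. Apply Lemma 8 with $U_i=\{p_i\}$, taking $C_i$ to be the initial segment ending at $p_i$. The result is an $s$–$t$ comb of load at most $8(2k+4)$. ∎

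**Proof of Theorem 3.** Apply Lemma 9 to all connected induced subgraphs of $G$, and then apply Proposition 7. ∎

## 5. Excluding a reflected tree

The *roots* of $R_h$ are the roots of its two binary trees. They coincide when $h=0$, and an automorphism exchanges them. The graph $R_{h+1}$ consists of two copies of $R_h$ and two new vertices, one adjacent to the first root of each copy and the other to the second root of each copy.

Let $\Theta_h$ be defined in the same way from *five* copies of $R_h$. Then $\Theta_h$ is 2-connected and contains $R_{h+1}$. For example, $\Theta_0=K_{2,5}$.

An *$h$-link from $x$ to $y$* is a minor model of $R_h$ in which the branch sets of the first and second roots contain $x$ and $y$, respectively. Thus a $0$-link is just a connected set containing $x$ and $y$. A link can be prolonged along paths by enlarging its root branch sets.

We use five copies so that the ends of a link can be prescribed.

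**Lemma 10.** Let $h\ge1$, and let $G$ be a 2-connected graph with a $\Theta_{h-1}$ minor. Then $G$ has an $h$-link between any two distinct vertices $x,y$.

*Proof.* Let $J$ be a minimal subgraph of $G$ with a $\Theta_{h-1}$ minor. Then $J$ is 2-connected, and $V(J)$ is partitioned into connected sets $A,B,L_1,\dots,L_5$, where each $L_j$ carries a model of $R_{h-1}$. Exactly two edges of $J$ leave $L_j$: one from its first root branch set to $A$, and one from its second root branch set to $B$.

By Menger's theorem, $G$ has two disjoint paths from $\{x,y\}$ to $V(J)$. It suffices to link their ends in $J$. So assume $x,y\in V(J)$, and work in $J$. We may also assume that $x,y\notin L_1\cup L_2\cup L_3$.

The sets $A$ and $B\cup L_4\cup L_5$ are connected. If one contains $x$ and the other contains $y$, they form the required link together with $L_1$ and $L_2$.

Otherwise, call these two sets $X$ and $Y$, with $x,y\in X$. Take two disjoint paths from $\{x,y\}$ to $V(J)\setminus X$, and extend their portions in $X$ to a partition of $X$ into connected sets $X_1,X_2$. Each of these contains one of $x,y$ and has a neighbour outside $X$.

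Two of $L_1,L_2,L_3$ have their unique edge to $X$ ending in the same set. Say $L_1$ and $L_2$ both attach to $X_1$. Then $X_2$ has a neighbour in $Y\cup L_3$. So $X_1$ and $X_2\cup Y\cup L_3$ are connected, and they form the required link together with $L_1$ and $L_2$. ∎

The next lemma isolates a part of small pathwidth between two given vertices. It is close in spirit to the reduction from treewidth to pathwidth of Bojańczyk and Pilipczuk [3].

**Lemma 11.** Let $G$ be connected with $\mathrm{tw}(G)<w$, and let $s,t$ be distinct vertices. There is a set $Z$ containing $s$ and $t$ such that:

(a) for every component $H$ of $G-Z$, we have $|N(H)|\le8w$ and $G-H$ contains an $s$–$t$ path;

(b) contracting each component of $G-Z$ to a vertex gives a graph of pathwidth at most $20w$.

*Proof.* Call a set $A$ *good* if $s\in A$, $t\notin A$, both $A$ and its complement are connected, and $|\partial A|\le8w$. Take a maximal chain $A_1\subsetneq\dots\subsetneq A_r$ of good sets, and put $A_0=\emptyset$ and $A_{r+1}=V(G)$. The sets
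$$B_i=(A_{i+1}\setminus A_i)\cup\partial A_i\qquad(0\le i\le r)$$
form a path decomposition. The vertices of $B_i$ that also occur in other bags are those of $\partial A_i\cup\partial A_{i+1}$.

Put $u_0=s$. For $i\ge1$, choose $u_i\in A_{i+1}\setminus A_i$ adjacent to $A_i$, which is possible since $A_{i+1}$ is connected. Let
$$X_i=\partial A_i\cup\partial A_{i+1}\cup\{u_i\}\cup(\{t\}\cap B_i).$$
Then $|X_i|\le18w$. By (F1) with $q=3$, there is a set $X_i'\subseteq B_i$ of size at most $2w$ such that each component of $G[B_i]-X_i'$ contains at most $6w$ vertices of $X_i$. Put $Z_i=X_i\cup X_i'$ and $Z=\bigcup_i Z_i$.

Each component $H$ of $G-Z$ is a component of some $G[B_i]-Z_i$. It satisfies $H\subseteq A_{i+1}\setminus A_i$, $N(H)\subseteq Z_i$, and $|N(H)|\le2w+6w$.

In the contracted graph, replace $B_i$ by the bag $Z_i$ followed by the bags $Z_i\cup\{H\}$, one for each such $H$. Since $|Z_i|\le20w$, this proves (b).

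It remains to find an $s$–$t$ path in $G-H$. Let $A$ be the component of $G-H$ containing $s$, and suppose $t\notin A$. The complement of $A$ consists of $H$ and the other components of $G-H$, so it is connected. Also $\partial A\subseteq N(H)$. Thus $A$ is good.

The set $A_i\cup\{u_i\}$ is connected, contains $s$ and avoids $H$, so it lies in $A$. The complement of $A_{i+1}$ is either empty, or a connected set containing $t$ and avoiding $H$, so it is disjoint from $A$. Hence $A_i\subsetneq A\subseteq A_{i+1}\setminus H$. This contradicts the maximality of the chain. ∎

**Proposition 12.** Let $h\ge0$. Every connected graph $G$ with $\mathrm{tw}(G)<w$ and no $\Theta_h$ minor satisfies $\gamma(G)\le3200(h+1)w^2$.

*Proof.* We use induction on $h$. Put $k=8w$ and $\theta=3200hw^2$. The argument also covers $h=0$, where it never invokes the induction hypothesis.

A connected set $H$ in a graph is *deep* if $|N(H)|\le k$ and, for all distinct $x,y\in N(H)$, there is an $h$-link inside $H$ from a neighbour of $x$ to a neighbour of $y$.

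**Claim.** Let $F$ be a graph of treewidth less than $w$. Let $H$ be a connected set in $F$ with $|N(H)|\le k$ that contains no deep set of $F$. Then $\gamma(F[H])\le\theta+2|N(H)|$.

*Proof of the claim.* We use induction on $|N(H)|$. Since $H$ is not deep, there are distinct $x,y\in N(H)$ with no $h$-link in $H$ from a neighbour of $x$ to a neighbour of $y$. In particular, $h\ge1$ and $|N(H)|\ge2$.

Let $L$ be the set of vertices on paths in $F[H]$ from a neighbour of $x$ to a neighbour of $y$. For fixed distinct ends, the union of all such paths is the chain of blocks between those ends. It follows that $L$ is connected, and is either a single vertex or a union of blocks of $F[H]$. Therefore each component of $F[H]-L$ has exactly one neighbour in $L$.

Each block of $F[L]$ with an edge is entered and left at distinct vertices by one of these paths. If such a block had a $\Theta_{h-1}$ minor, Lemma 10 would give an $h$-link between these two vertices. Prolonging it along the path would contradict the choice of $x,y$. Since $\Theta_{h-1}$ is 2-connected, it is therefore not a minor of $F[L]$. The induction on $h$ gives $\gamma(F[L])\le\theta$.

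All neighbours of $x$ and $y$ in $H$ lie in $L$. So every component $K$ of $F[H]-L$ has $|N(K)|\le|N(H)|-1$: it loses the neighbours $x,y$ and gains just one in $L$. By induction,
$$\gamma(F[K])\le\theta+2|N(H)|-2.$$

Now let $a,b\in H$. If both lie in the same component $K$, extend an $a$–$b$ comb of $F[K]$ to $F[H]$ by Lemma 4(c). The load increases by at most one.

Otherwise, form a layout of $F[H]$ on a path with at most three nodes. Its parts are the components of $F[H]-L$ containing $a$ or $b$, if any, and the remainder $H_0\supseteq L$. Choosing the owners in $L$ gives load at most two. By Lemma 4(c), $F[H_0]$ has a comb of load at most $\theta$ between any two vertices of $L$. Substitution now gives an $a$–$b$ comb of load at most $\theta+2|N(H)|$. This proves the claim.

Fix distinct $s,t\in V(G)$. We construct an $s$–$t$ comb in three steps.

**Step 1: delete deep sets.** Start with $G$. As long as the current graph has a deep set that avoids $s,t$ and whose deletion leaves an $s$–$t$ path, delete such a set.

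Let $H_1,H_2,\dots$ be the deleted sets, in order. Let $N_j$ be the neighbourhood of $H_j$ at the time of its deletion, so $|N_j|\le k$. Let $G'$ be the final graph. It is an induced subgraph of $G$. It is also connected, since a component avoiding $s$ and $t$ would have no neighbours and hence be deep.

**Step 2: find a comb in $G'$.** Apply Lemma 11 to $G'$, obtaining a set $Z$ and a contracted graph $\widehat G$. By Lemma 11(a), any deep set of $G'$ inside a component $H$ of $G'-Z$ could have been deleted in Step 1. So there is none, and the claim gives
$$\gamma(G'[H])\le\theta+2k. \tag{5}$$

By Lemma 9, $\widehat G$ has an $s$–$t$ comb of load at most $320w+32\le352w$. Undo the contractions to obtain a layout of $G'$ on a path. A cross edge previously owned by a vertex of $Z$ keeps its owner. A cross edge previously owned by a contracted component $H$ is given to its end in $N_{G'}(H)$. Each old owner is replaced by at most $k$ owners, so this layout has load at most $352wk$.

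For each edge of the comb's path, choose a corresponding edge of $G'$. We now substitute a frame into each part.

- At a node $z\in Z$, use the trivial frame with node $z$.
- At a node representing a component $H$, the two chosen edges end at vertices $a,b\in H$. Take an $a$–$b$ comb of $G'[H]$ from (5), and extend it to the whole part by Lemma 4(c). Its load is at most $\theta+3k$.

This gives an $s$–$t$ comb of $G'$ with load at most $\theta+3k+352wk$. Let $U_1,\dots,U_m$ be its parts, in order.

**Step 3: put the deleted sets back.** Obtain $G''$ from $G$ by deleting all edges between different sets $U_i$. Every component of $G''$ meets $V(G')$. We verify the remaining hypothesis of Lemma 8 for $G''$, with $c=4w(k+1)$.

Fix $i<m$, and put $A=U_{\le i}$ and $B=U_{>i}$. These sets partition $V(G')$ and are connected in $G$. A *rung* is an $h$-link in $G-V(G')$ from a neighbour of $A$ to a neighbour of $B$. Five disjoint rungs, together with $A$ and $B$, would give a $\Theta_h$ minor. So by (F1) some set $X\subseteq V(G)\setminus V(G')$ of size at most $4w$ meets every rung. Let
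$$X^+=X\cup\bigcup_{j\,:\,H_j\cap X\ne\emptyset}(N_j\setminus B).$$
The sets $H_j$ are disjoint, so $|X^+|\le4w(k+1)$. Also $X^+\cap B=\emptyset$.

We show that $X^+$ meets every $A$–$B$ path $Q$ in $G''$. We may assume that the interior of $Q$ avoids $A\cup B$. This interior is nonempty and consists of deleted vertices. Let $H_j$ be the *first deleted* set that meets $Q$. All of $Q$ was still present just before $H_j$ was deleted.

Traverse $Q$ from $A$ to $B$. Let $x$ be the vertex just before its first vertex in $H_j$, and let $y$ be the vertex just after its last vertex in $H_j$. Then $x$ and $y$ are distinct members of $N_j$, and $x\notin B$.

Since $H_j$ was deep, it contains an $h$-link from a neighbour of $x$ to a neighbour of $y$. Prolonging this link along $Q$ gives a rung contained in the union of $H_j$ and the interior of $Q$. Hence $X$ meets $Q$ or $H_j$. In the second case $x\in X^+$. In both cases $X^+$ meets $Q$.

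Let $C_i$ consist of $X^+$ and all components of $G''-X^+$ that meet $A$. Then $C_i$ contains $A$ and avoids $B$, and its boundary in $G''$ lies in $X^+$. This is the required hypothesis.

Lemma 8 now extends the sets $U_i$ to a partition of $V(G)$ into connected parts. Keep the path and the owners from Step 2. All other cross edges belong to $G''$, and they contribute at most $8c$ to the load. The resulting $s$–$t$ comb of $G$ has load at most
$$\theta+3k+352wk+32w(k+1)\le\theta+3200w^2.$$
This completes the induction. ∎

**Proof of Theorem 1.** Since $R_0$ is a single vertex, $h\ge1$. Put $w=\mathrm{tw}(G)+1$. As $\Theta_{h-1}$ contains $R_h$, no induced subgraph of $G$ has a $\Theta_{h-1}$ minor. Proposition 12 gives $\gamma(G[H])\le3200hw^2$ for every connected set $H$. Proposition 7 then gives $\mathrm{sw}(G)=O(hw^2)$. ∎

## 6. The classification

**Lemma 13.**

(a) For every tree $T$ on $n$ vertices, $T\,\square\,K_2$ is a minor of $R_n$.

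(b) Every graph obtained from $R_h$ by attaching trees at its vertices is a minor of $T\,\square\,K_2$ for some tree $T$.

*Proof.* (a) We first show that every rooted tree with at most $n$ vertices has a model in $T_{n-1}$ in which each branch set contains a leaf and the root branch set contains the root of $T_{n-1}$. This is clear for a one-vertex tree. Otherwise, delete an edge at the root, and root the two resulting trees at the ends of that edge. Embed them inductively in the two copies of $T_{n-2}$, and add the top vertex of $T_{n-1}$ to the branch set of the original root.

The graph $R_n$ contains two disjoint copies of $T_{n-1}$, and each pair of corresponding leaves has its own common neighbour. Use the same model of $T$ in both copies, and join corresponding branch sets through these common neighbours.

(b) Form $T$ by attaching each of the given trees at the corresponding vertex of $T_h$. In $T\,\square\,K_2$, delete the unwanted copy of each attached tree. Contract the edges between the two copies of each leaf of $T_h$, and delete all other edges between the two copies of $T$. ∎

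**Proof of Theorem 2.** Conditions 3 and 4 are equivalent by Lemma 13. Condition 2 plainly implies condition 1.

Suppose condition 3 holds. Since $R_h$ is planar, $\mathcal C$ has bounded treewidth [10]. Theorem 1 then gives condition 2.

Suppose condition 4 fails. Blanco et al. [1, proof of Theorem 2] show that for every $k$ one can attach trees at the vertices of a reflected tree to obtain a connected graph $G$ of treewidth $2$ with the following property: every tree decomposition of $G$ whose tree is a minor of $G$ has width at least $k$. By Lemma 13(b), all these graphs belong to $\mathcal C$. Hence condition 1 fails. This proves the equivalence.

Finally, let $T$ have $n$ vertices, and let $G$ be connected with no $T\,\square\,K_2$ minor. Lemma 13(a) and Theorem 1 give
$$\mathrm{sw}(G)\le Cn(\mathrm{tw}(G)+1)^2.$$
The graph $T\,\square\,K_2$ is planar and has $2n$ vertices. By the polynomial grid-minor theorem [5], graphs excluding a planar graph as a minor have treewidth polynomial in its number of vertices. Thus $\mathrm{sw}(G)$ is bounded by a polynomial in $n$. ∎
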